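# Exact lattice formulas for rational SFT capacities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Wormleighton bounded the rational SFT capacities of four-dimensional convex toric domains between two lattice minima. McDuff and Siegel computed the unperturbed one-point capacities $\tilde{\mathfrak g}_k$ of these domains, and asked for extensions to other moment domains and to higher dimensions. We give a closed lattice formula for $\tilde{\mathfrak g}_k$ in every dimension and for every convex moment body, including all closed toric manifolds. We also determine the unperturbed capacities of all lax multi-point constraints.

## 1. Introduction

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is a compact convex set with nonempty interior, and $h_\Omega(v)=\max_{y\in\Omega}\langle y,v\rangle$. A *toric space over $\Omega$* is one of the following:

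- $T^n\times\Omega\subset T^*T^n$, where $T^n=\mathbb R^n/\mathbb Z^n$;
- $X_\Omega=\{z\in\mathbb C^n:(\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}$, if $\Omega\subset\mathbb R^n_{\ge0}$;
- the closed toric manifold $Y_\Omega$, if $\Omega$ is a Delzant polytope.

We call $X_\Omega$ a *convex toric domain* if $\{y:(|y_1|,\dots,|y_n|)\in\Omega\}$ is convex.

A *loop* is a nonempty list $\mathbf v=(v_1,\dots,v_q)$ in $\mathbb Z^n\setminus0$ with sum zero. It is *flat* if its vectors lie on one line. Its *length* $\ell_\Omega(\mathbf v)=\sum_j h_\Omega(v_j)$ is unchanged by translating $\Omega$. Only finitely many loops have length below a given bound. Let $w(\Omega)=\min_{v}\ell_\Omega(v,-v)$ be the lattice width, and put
$$\mathfrak l_k=\min_{q\ge k+1}\ell_\Omega(\mathbf v),\qquad \mathfrak u_k=\min_{\substack{q\ge k+1\\ \mathbf v\text{ not flat}}}\ell_\Omega(\mathbf v),\qquad \mathfrak m_k=\min\{k\,w,\ \mathfrak u_k\}.$$

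A *lax constraint* is a tuple $P=(k_1,\dots,k_m)$ of positive integers. It prescribes contact order $k_i$ with a local divisor at the $i$th of $m$ points. Write $|P|=\sum k_i$.

Siegel's capacity $\mathfrak r_P$ [S1] presupposes a virtual perturbation scheme for rational SFT. Its unperturbed version $\tilde{\mathfrak r}_P$, defined in §2 following [MS2], does not. For $P=(k)$ it is the McDuff–Siegel capacity $\tilde{\mathfrak g}_k$.

### Previous results

- Chaidez–Wormleighton [CW] proved $\mathfrak l_k\le\mathfrak r_P(X_\Omega)\le\mathfrak u_k$ for four-dimensional convex toric domains, where $k=|P|\ge2$. They showed that the bounds agree when $\Omega$ has equal widths along the two axes. For general $\Omega$ with $n\ge3$ they have only the lower bound $\mathfrak l_j$, where $(n-1)j=|P|+(n-2)m$.
- McDuff–Siegel [MS2] computed $\tilde{\mathfrak g}_k$ for four-dimensional convex toric domains and their stabilizations. In [MS2, §1.2] they ask about more general $\Omega\subset\mathbb R^2$, and about lattice paths in $\mathbb R^n$. Michala [Mic] refined their formula, again in dimension four.
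- Within the SFT framework, Siegel [S2] and Mikhalkin–Siegel [MiS] give recursive algorithms for the relevant curve counts. A closed formula for the capacities requires knowing which counts vanish.

### New results

**Theorem A.** For every toric space $M$ over $\Omega\subset\mathbb R^n$ and every $k\ge1$,
$$\tilde{\mathfrak g}_k(M)=\min\{k\,w(\Omega),\ \mathfrak u_k(\Omega)\}.$$
If $n=2$, then $\tilde{\mathfrak r}_P(M)$ has this same value for every lax $P$ with $|P|=k$.

This answers both questions of McDuff and Siegel. No Fano or semipositivity hypothesis is needed. For example, the ball of capacity one has
$$\tilde{\mathfrak g}_k(B^{2n}(1))=\Big\lceil \frac{k+1}{n+1}\Big\rceil .$$

Theorem A comes from a formula for all $P$ and $n$. Put $\mathbb T=(\mathbb C^*)^n$. Fix $\xi\in\mathbb R^n$ with rationally independent entries, and let $\eta=\sum\xi_a\,dz_a/z_a$. A *curve of type $\mathbf v$* is a rational map
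$$u(x)=b\prod_j(x-t_j)^{-v_j},\qquad b\in\mathbb T,\quad t_j\in\mathbb C\text{ distinct}.$$
The form $u^*\eta=-\sum_j\langle\xi,v_j\rangle\,dx/(x-t_j)$ has exactly $q$ poles, all simple, and hence $q-2$ zeros.

Let $l\in\mathbb Z_{\ge0}^m\setminus0$. Consider the tuples $(p_i)\in\mathbb T^m$ for which some curve $u$ of type $\mathbf v$ has the following property: whenever $l_i>0$, there is a point $x_i$ with $u(x_i)=p_i$ at which $u^*\eta$ vanishes to order at least $l_i-1$. These tuples form a constructible set $R(\mathbf v,l)$. Call $\mathbf v$ *$l$-realizable* if $R(\mathbf v,l)$ is Zariski dense. This condition does not involve $\Omega$. Define
$$\mathfrak a_P(\Omega)=\min\Big\{\sum_\alpha\ell_\Omega(\mathbf v^\alpha):\ \mathbf v^\alpha\text{ is }l^\alpha\text{-realizable},\ \sum_\alpha l^\alpha\ge P\text{ entrywise}\Big\}.$$

**Theorem B.** For every lax $P$ and every toric space $M$ over $\Omega$,
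$$\tilde{\mathfrak r}_P(M)=\mathfrak a_P(\Omega).$$
Moreover $\mathfrak m_{|P|}\le\mathfrak a_P\le\sum_i\mathfrak m_{k_i}$. If $n=2$ then $\mathfrak a_P=\mathfrak m_{|P|}$, and if $n\ge3$ then $\mathfrak a_P\ge\mathfrak l_{|P|+m-1}$.

Theorem B contains Theorem A. Neither uses the algebraic formalism of SFT. In §7 we transfer Theorem A to Siegel's $\mathfrak r_P$ on convex toric domains. That transfer, like the results of [CW], assumes axioms for $\mathfrak r_P$. When both $n\ge3$ and $m\ge2$, we do not reduce realizability to a purely combinatorial test.

### Method

The number $\mathfrak a_P$ is the least area of algebraic curves satisfying generic constraints. The main task is to show that minimal curves persist for every almost complex structure. For this we represent the tangency constraint by a cohomology class on the space of stable maps (§5). Tangency counts were previously defined for semipositive manifolds in [MS1].

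The use of minimal curves goes back to the work of Kollár and Ruan on uniruledness; see [Ru]. For a related nonvanishing theorem with two point insertions on toric varieties, see [Ta]. We also use the framed curves of [AMS], a tangency locus in the style of [Ga], and the flat surfaces of [GT].

## 2. Definitions and tools

### The capacities

Let $X$ be a Liouville domain with nondegenerate contact boundary and completion $\hat X$. A *datum* consists of:

- distinct interior points $p_1,\dots,p_m$;
- an admissible almost complex structure $J$ on $\hat X$ (compatible, and cylindrical on the end), integrable near the $p_i$;
- germs of smooth $J$-holomorphic hypersurfaces $D_i=\{F_i=0\}$ through $p_i$.

A *$P$-configuration* is a finite list of nonconstant, asymptotically cylindrical, $J$-holomorphic punctured spheres, with repetitions allowed. Each curve $u$ carries at most one marked point labelled $i$, which maps to $p_i$. The vanishing orders of $F_i\circ u$ at all points labelled $i$ must sum to at least $k_i$. The *energy* is the sum of the periods of all asymptotic orbits. Set
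$$\tilde{\mathfrak r}_P(M)=\sup_{X\hookrightarrow M}\ \sup_{\text{data}}\ \inf_{P\text{-configurations}}\text{energy},$$
where the first supremum is over codimension-zero symplectic embeddings. This is monotone under symplectic embeddings. For $m=1$ it is the capacity $\tilde{\mathfrak g}_k$ of [MS2, §3]; see also [Pe, §6.4].

In a closed manifold we define configurations in the same way, using closed spheres and their area.

### Ghost components

Let $u$ be a holomorphic map on a genus-zero nodal curve, with a marked point $x$. If $x$ lies on a nonconstant component, put $T=\{x\}$ and call $x$ the only *branch at $x$*. Otherwise, let $T$ be the maximal connected union of constant components containing $x$. The *branches at $x$* are then the points where nonconstant components meet $T$. Since the genus is zero, they lie on distinct components.

For $f$ holomorphic near $T$, let $\operatorname{ord}_xf$ be the sum of its vanishing orders at the branches. A map with marked points $x_1,\dots,x_m$ *satisfies $P$* if $u(x_i)=p_i$ and $\operatorname{ord}_{x_i}(F_i\circ u)\ge k_i$ for all $i$. Its nonconstant components, marked at the branches, then form a $P$-configuration.

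**Lemma 1** (cf. [CM, Lemma 7.2]). Suppose $(u_\nu,x_\nu)$ Gromov converges to $(u,x)$. Suppose that near $u(x)$ the complex structure is fixed and integrable, and that $F_\nu\to F$ are holomorphic there. Then
$$\operatorname{ord}_x(F\circ u)\ge\limsup\operatorname{ord}_{x_\nu}(F_\nu\circ u_\nu).$$

*Proof.* Assume the left side is finite. Let $W$ be the union of $T$ with small closed discs at the branches, so small that $F\circ u$ has no zeros on $W\setminus T$. Let $W_\nu$ be the corresponding piece of the $\nu$th domain. It maps into a coordinate ball, so its closed components are constant.

For large $\nu$, the winding number of $F_\nu\circ u_\nu$ on $\partial W_\nu$ equals $\operatorname{ord}_x(F\circ u)$. It counts the zeros on the nonconstant components of $W_\nu$, and these components contain all branches at $x_\nu$. ∎

### Three cited results

**(N) Neck stretching** [BEHWZ]. Let $X$ be embedded in a closed symplectic manifold $Y$, and let $J$ be admissible on $\hat X$. There are compatible $J_\nu$ on $Y$, equal to $J$ on $X$, with the following property. Any sequence of marked $J_\nu$-spheres of bounded area subconverges to a genus-zero building, whose part in $\hat X$ has energy at most the limiting area.

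**(E) Exhaustive compactness** [FH, Theorem 1]. Let a Kähler manifold be exhausted by nested, smoothly bounded, relatively compact open sets $O_\nu$. Consider proper holomorphic curves in $O_\nu$, without boundary or constant components, with uniformly bounded area, genus and number of marked points. A subsequence Gromov converges on compact sets to a proper marked nodal curve without boundary.

**(V) The Gromov–Witten virtual class** ([AMS], [HS]; see also [Pa]). Let $J_t$, $t\in[0,1]$, be a path of tame almost complex structures on a closed symplectic manifold $Y^{2n}$. Put
$$\mathcal M_t=\overline{\mathcal M}_{0,m}(Y,A;J_t),\qquad \mathcal M=\bigcup_t\{t\}\times\mathcal M_t,\qquad \kappa=n-3+c_1(A)+m.$$
For $t=0,1$ there are linear maps $[\mathcal M_t]^{\rm vir}:\check H^{2\kappa}(\mathcal M_t;\mathbb Q)\to\mathbb Q$ with two properties.

1. They agree on the restrictions of any class in $\check H^{2\kappa}(\mathcal M;\mathbb Q)$.
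2. On classes compactly supported in an open set of regular simple maps with smooth domain, they are given by integration over that manifold. Its orientation is the complex one if $J_t$ is integrable.

The second property is immediate in a global Kuranishi chart, where the virtual class is the pullback of a Thom class by a section that is transverse at such maps.

## 3. Rational curves in the torus

The sequence $\mathfrak m_k$ is nondecreasing and tends to infinity. It is also subadditive. This is clear when both terms have the form $kw$. Otherwise, represent a term $kw$ by $k$ copies of a loop $(v,-v)$ and concatenate the two loops. The result is not flat.

**Lemma 2.** If $\mathbf v$ is $l$-realizable and $l$ has $m$ nonzero entries, then
$$q\ge|l|+1+(n-2)(m-1).$$

*Proof.* Delete the zero entries of $l$. Consider the variety of parameters $(b,t_j,x_i)$ satisfying the vanishing conditions. Some component dominates $\mathbb T^m$ by evaluation. Pass to a smooth dense open subset on which evaluation is a submersion and the vanishing orders are constant. By increasing $l$, we may assume these orders are exactly $l_i-1$.

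Let $V$ be a tangent space to this subset. Möbius reparametrizations act locally freely and preserve evaluation, so $\dim V\ge nm+3$.

Put $\Phi=\sum\xi_a\log u_a$, so that $\Phi'dx=u^*\eta$. A vector in $V$ varies $\Phi$ by the rational function
$$f=\langle\xi,\dot b/b\rangle+\sum_j\frac{\langle\xi,v_j\rangle\,\dot t_j}{x-t_j}.$$
Let $V_0\subset V$ be the subspace on which all values $\Phi(x_i)$ are stationary. Its codimension is at most $m$. Differentiating $\Phi(x)-\Phi(x_i)=(x-x_i)^{l_i}\cdot(\text{unit})$ along $V_0$ gives
$$f=-\dot x_i\Phi'+O\big((x-x_i)^{l_i}\big).$$

Thus $f$ is a section of $\mathcal O\big(\sum t_j-\sum(l_i-1)x_i\big)$. This bundle has degree $q-|l|+m$, which is at least $2$ because $u^*\eta$ has $q-2$ zeros. Moreover, $f$ determines all $\dot x_i$, all $\dot t_j$, and $\langle\xi,\dot b/b\rangle$. Therefore
$$nm+3\le m+(n-1)+(q-|l|+m+1),$$
which is the claim. ∎

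**Lemma 3.** We have $\mathfrak a_P\ge\mathfrak m_{|P|}$. If $n\ge3$, then $\mathfrak a_P\ge\mathfrak l_{|P|+m-1}$.

*Proof.* Let $\mathbf v$ be $l$-realizable. If it is not flat, Lemma 2 gives $\ell_\Omega(\mathbf v)\ge\mathfrak u_{|l|}$.

If it is flat, its curves are $u=b\,g^v$, with $v$ primitive and $g$ a rational function of some degree $d$. Then $\ell_\Omega(\mathbf v)=d\,\ell_\Omega(v,-v)$. Such a curve lies in a coset of a fixed one-dimensional subtorus, so $l$ has only one nonzero entry. The form $u^*\eta=\langle\xi,v\rangle\,dg/g$ has zeros of order at most $d-1$. Hence $|l|\le d$, and
$$\ell_\Omega(\mathbf v)\ge|l|\,w\qquad\text{for flat $l$-realizable }\mathbf v.\tag{1}$$

Subadditivity now gives the first claim. For $n\ge3$, Lemma 2 shows that the loops $\mathbf v^\alpha$ together contain at least $|P|+m$ vectors. This gives the second. ∎

The *sign* of a nonzero integer vector $v$ will mean the sign of $\langle\xi,v\rangle$.

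**Lemma 4.** A non-flat loop with $q\ge4$ contains two non-parallel vectors of opposite signs such that replacing them by their sum gives a non-flat loop.

*Proof.* Both signs occur. If all pairs of opposite signs were parallel, the loop would be flat. So choose a non-parallel pair $v,v'$ of opposite signs. If the other vectors do not lie on a line, merge $v$ and $v'$.

Otherwise they lie on a line $\Lambda$. It contains $v+v'$, and so contains neither $v$ nor $v'$. Take one of the other vectors, $v''$. Its sign is opposite to that of, say, $v$. Merge $v$ and $v''$. The new loop contains $v'$ and a nonzero vector of $\Lambda$, so it is not flat. ∎

The next lemma is a case of the residue theorem of Gendron–Tahar [GT]. We include a proof.

**Lemma 5.** Every non-flat loop with $q$ vectors is $(q-1)$-realizable at one point.

*Proof.* Put $a_j=\langle\xi,v_j\rangle$. We first construct a tree on $\{1,\dots,q\}$ with positive edge weights. Its edges must join vertices of opposite signs, and the weights at $j$ must sum to $|a_j|$.

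For a loop with two vectors, use one edge. For a non-flat loop, merge two vectors $v_i,v_j$ of opposite signs, using Lemma 4 if $q\ge4$. Their sum is nonzero, so we may assume $|a_i|>|a_j|$. By induction the shorter loop has a tree. Label its merged vertex $i$, and attach to it a leaf $j$ by an edge of weight $|a_j|$.

Now take half-infinite cylinders in $\mathbb C/a_j\mathbb Z$, with coordinate $\zeta$. Take the upper half if $a_j>0$ and the lower half otherwise. Divide the $j$th boundary circle into segments whose lengths are the weights at $j$. For each edge, glue its two segments by a translation. Add a point at infinity to each cylinder.

The result is a connected closed Riemann surface with $q$ faces, $q-1$ edges and $V\ge1$ vertices. Its Euler characteristic is $V+1\le2$. So it is a sphere and $V=1$.

The form $2\pi i\,d\zeta$ has simple poles with residues $a_j$, and it can vanish only at the vertex. Hence it equals $\sum a_j\,dx/(x-t_j)$ and has a zero of order $q-2$. These $t_j$ define a curve of type $\mathbf v$. A suitable $b$ sends the zero to any prescribed point of $\mathbb T$. ∎

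The loop $(v,-v)$ is $1$-realizable. Together with Lemma 5, this gives
$$\mathfrak a_P\le\sum_i\mathfrak m_{k_i}\le|P|\,w.\tag{2}$$

### Compactification

Let $\Delta$ be a Delzant polytope and $(Y,\omega,J_0)$ its toric Kähler manifold. The open orbit $\mathbb T$ is symplectomorphic to $T^n\times\operatorname{int}\Delta$. Let $B_\rho$ be the toric divisors and $n_\rho$ the primitive outward facet normals. Then $[\omega]=\sum h_\Delta(n_\rho)[B_\rho]$ and $c_1=\sum[B_\rho]$.

Every nonconstant holomorphic sphere meeting $\mathbb T$ is, after reparametrization, a curve of some type $\mathbf v$. Its intersection multiplicities at $t_j$ express $v_j$ as a nonnegative integer combination of the $n_\rho$ in one cone of the fan. Since $h_\Delta$ is linear on that cone,
$$\omega(u)=\ell_\Delta(\mathbf v),\qquad c_1(u)\ge q.\tag{3}$$

There are countably many sets $R(\mathbf v,l)$. We can therefore fix a tuple of distinct points $p_i\in\mathbb T$ that lies in exactly those which are dense. Let $F_i$ be the local primitive of $\eta$ vanishing at $p_i$, and let $D_i=\{F_i=0\}$. Call $(p_i,J_0,D_i)$ the *standard datum*. By (3),
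$$\mathfrak a_P(\Delta)=\text{the least area of a $P$-configuration in $Y$ for the standard datum.}\tag{4}$$

The functions $w,\mathfrak u_k,\mathfrak a_P$ are monotone under inclusion, homogeneous and translation invariant. Hence they are continuous on convex bodies. Delzant polytopes are dense among convex bodies, by toric resolution of singularities.

**Lemma 6.** If $n=2$, then $\mathfrak a_P=\mathfrak m_{|P|}$.

*Proof.* By Lemma 3, (2) and continuity, it suffices to prove $\mathfrak a_P(\Delta)\le\ell_\Delta(\mathbf v)$ for Delzant $\Delta$ and non-flat $\mathbf v$ with $q\ge|P|+1$.

Put $\tau=u'/u=-\sum v_j/(x-t_j)$. The $v_j$ span $\mathbb C^2$, so the equation $\tau=0$ has codimension two in $(t,x)$. Thus, for generic $t$, the form $\tau\,dx$ has no zero in $\mathbb C$. It has none at infinity when $\sum t_jv_j\ne0$. Fix such a $t$.

The variations $\sigma=\dot b/b+\sum\dot t_jv_j/(x-t_j)$ of $\log u$ form a space of dimension $q+2$. The map $\sigma\mapsto\det(\sigma,\tau)\,dx$ takes values in $H^0(K_{\mathbb P^1}(\sum t_j))$, which has dimension $q-1$. Its kernel consists of the contractions of $\tau\,dx$ with holomorphic vector fields. So the kernel has dimension at most three, and the map is onto.

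Choose distinct points $x_i$ at which $\tau_1$ is finite and nonzero. Near $x_i$ the curve is a graph of $\log z_2$ over $\log z_1$, and the variation of this graph is $-\det(\sigma,\tau)/\tau_1$. The bundle $K_{\mathbb P^1}(\sum t_j)$ has degree $q-2\ge|P|-1$. Its sections therefore realize arbitrary $(k_i-1)$-jets at all the $x_i$ simultaneously.

Consider the rational map that sends $(b,t_j,x_i)$ to the base points and $(k_i-1)$-jets of these $m$ graphs, written in the coordinates $z_1,z_2$. We have shown that it is a submersion somewhere, so it has dense image.

Each $D_i$ is a graph over $z_1$. Hence there are curves of type $\mathbf v$ having contact order at least $k_i$ with graphs converging to $D_i$, at points converging to $p_i$. Gromov compactness in $Y$ and Lemma 1 give a $P$-configuration of area $\ell_\Delta(\mathbf v)$. Now apply (4). ∎

It remains to prove the equality $\tilde{\mathfrak r}_P=\mathfrak a_P$ in Theorem B.

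## 4. The lower bound

**Proposition 7.** If $\Delta$ is Delzant, then $\tilde{\mathfrak r}_P(T^n\times\operatorname{int}\Delta)\ge\mathfrak a_P(\Delta)$.

*Proof.* Exhaust $\mathbb T\cong T^n\times\operatorname{int}\Delta$ by nested nondegenerate Liouville domains $X_\nu$ containing the $p_i$. Small perturbations of products of $T^n$ with smooth convex bodies will do. Choose admissible $J_\nu$ on $\hat X_\nu$ equal to $J_0$ on $X_{\nu-1}$, and use the standard $p_i,D_i$.

Let $E>\tilde{\mathfrak r}_P(\mathbb T)$. Each $\hat X_\nu$ contains a $P$-configuration of energy less than $E$, with at most $|P|$ curves. Its part over $\operatorname{int}X_{\nu-1}$ is proper and holomorphic, with area less than $E$.

By (E), a subsequence converges to a proper nodal curve in $\mathbb T$ of area at most $E$. Its arithmetic genus is zero, since all the approximating domains are planar. By Lemma 1, the finitely many components containing branches at the marked points have total contact order at least $k_i$ at $p_i$.

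We show that each such component $u:S\to\mathbb T$ extends to a sphere in $Y$. Its image is an analytic curve of finite area in the complement of the toric divisor. By Bishop's extension theorem [Bi], its closure in $Y$ is analytic. Hence $u$ factors through a proper, finite-degree map from $S$ to a compact Riemann surface with finitely many punctures.

Remove small discs around those punctures. The preimage of the remainder is planar and has boundedly many boundary circles. Its Euler characteristic is therefore bounded below as the discs shrink. By Riemann–Hurwitz, there are only finitely many branch points. So $S$ is a finitely punctured sphere, and $u$ extends over the punctures.

We obtain a $P$-configuration in $Y$ of area at most $E$. By (4), $\mathfrak a_P(\Delta)\le E$. ∎

## 5. Persistence of tangency constraints

**Theorem 8.** Let $(Y,\omega,J_0)$ be a closed Kähler manifold with $H^{2,0}(Y)=0$. Fix distinct points $p_i$ and smooth holomorphic local divisors $D_i$ through them. Let $A\in H_2(Y)$ satisfy
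$$n-3+c_1(A)+m=|P|+(n-1)m=:\kappa.$$
Let $Z_0$ be the set of genus-zero $J_0$-stable maps in class $A$ that satisfy $P$. Suppose that $Z_0$ is finite and nonempty, and consists of simple maps $u:\mathbb P^1\to Y$ with $H^1(u^*TY)=0$.

Then, for every tame $J_1$ equal to $J_0$ near the $p_i$, some $J_1$-stable map in class $A$ satisfies $P$.

The difficulty is that all jets of $F_i\circ u$ vanish at a marked point on a constant component at $p_i$. So the Euler class of a jet bundle does not detect our constraint. We instead pull back a class from an algebraic model.

*Proof.* Join $J_0$ to $J_1$ by tame $J_t$ that equal $J_0$ on disjoint balls $U_i\ni p_i$. Choose holomorphic coordinates $(y_i,F_i):U_i\to\mathbb C^{n-1}\times\mathbb C$ centred at $p_i$. Let $\mathcal M$ be as in (V), and let $Z\subset\mathcal M$ consist of the maps satisfying $P$. It is closed by Lemma 1.

**Step 1: frames.** Since $H^{2,0}=0$, we can approximate $\omega$ by rational Kähler forms. This gives a Hermitian holomorphic line bundle $L$ on $(Y,J_0)$ whose curvature tames every $J_t$. After taking a power, $L$ has degree at least $\max k_i$ on every nonconstant $J_t$-sphere. Put $d=c_1(L)\cdot A$.

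For $u:C\to Y$ in $\mathcal M$, the Chern connection makes $u^*L$ holomorphic. Its degree on each component is nonnegative. Since $C$ is a tree, sections extend from any connected union of components, one component at a time. Thus $u^*L$ is globally generated and $h^0(u^*L)=d+1$.

Let $\widetilde{\mathcal M}$ be the space of elements of $\mathcal M$ equipped with a basis $s=(s_0,\dots,s_d)$ of $H^0(u^*L)$, orthonormal for the measure $u^*\omega$. Regard $\hat u=(u,s)$ as a stable map to the total space of $L^{\oplus(d+1)}$, with the almost complex structure induced by $J_t$ and the connection. Give $\widetilde{\mathcal M}$ the Gromov topology.

This space is compact and metrizable. Indeed, each disc bundle is tamed by a large multiple of $\omega$ plus an exact form, and the fibres contain no nonconstant spheres. Hence uniformly bounded sections over a convergent sequence in $\mathcal M$ subconverge to sections over its limit, and their $L^2$ products converge. Sections of $L^2$ norm one are uniformly bounded. Otherwise, rescaling would give a limit section of supremum norm one and $L^2$ norm zero, which is impossible.

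The group $G=U(d+1)$ acts on $\widetilde{\mathcal M}$ with finite stabilizers. By compactness, the continuous bijection $\widetilde{\mathcal M}/G\to\mathcal M$ is a homeomorphism.

Each $\hat u$ gives a stable map $\phi=[s_0:\dots:s_d]$ with the same constant components as $u$. It depends continuously on $\hat u$. It lies in the open set $\mathcal F\subset\overline{\mathcal M}_{0,m}(\mathbb P^d,d)$ of maps not contained in a hyperplane. Such maps are given by complete linear series and have no nontrivial automorphisms. So $\mathcal F$ is a smooth variety in which smooth domains are dense [FP, Theorems 2 and 3].

**Step 2: replacing $F_i\circ u$ by a global section.** Let $\mathcal U\subset\mathcal M$ be the open set where $u(x_i)\in U_i$ for all $i$, and let $\widetilde{\mathcal U}\subset\widetilde{\mathcal M}$ be its preimage.

Fix $i$ and drop it from the notation. Choose a holomorphic frame $e$ of $L$ on $U$. For $c\in\mathbb C^{d+1}$, put $g_c=(c\cdot s)/u^*e$, a holomorphic function on $u^{-1}(U)$. For $\hat u\in\widetilde{\mathcal U}$ define
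$$S(\hat u)=\{c:\ g_c-F\circ u\text{ vanishes to order}\ge k\text{ at every branch at }x\}.$$

The branches lie on distinct components, each of degree at least $k$. Extending sections along the tree therefore gives the following interpolation property.

> $(*)$ For each function $f$ holomorphic near $T$, some $g_c-f$ vanishes to order at least $k+1$ at every branch.

In particular, $S(\hat u)$ is a nonempty affine subspace.

*Claim: $S$ is lower semicontinuous.* Let $\hat u_\nu\to\hat u$ and $c\in S(\hat u)$. We must find $c_\nu\in S(\hat u_\nu)$ converging to $c$.

Let $r$ be the number of branches at $x$. By $(*)$, there are functions $z^j=g_{c^j}$, $1\le j\le r$, that vanish to order exactly one at the $j$th branch and to order at least two at the others. Put $z=\sum z^j$. Take $W$ and $W_\nu$ as in Lemma 1, with the discs so small that $z$ has no zeros on $W\setminus T$. On $W_\nu$ define
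$$z^j_\nu=g_{c^j,\nu}-g_{c^j,\nu}(x_\nu),\qquad z_\nu=\sum_jz^j_\nu.$$

A function in $\mathcal O(W)$ that vanishes to order at least $k+1$ at every branch lies in $z^k\mathcal O(W)$. We can therefore choose constants $\alpha_j$ such that
$$g_c-f\in z^k\mathcal O(W),\qquad\text{where } f=F\circ u+\sum_j\alpha_j(z^j)^k.$$
Put $f_\nu=F\circ u_\nu+\sum_j\alpha_j(z_\nu^j)^k$ and
$$V_\nu=\{(c',\lambda)\in\mathbb C^{d+2}:\ g_{c',\nu}-\lambda f_\nu\in z_\nu^k\mathcal O(W_\nu)\}.$$
Define $V$ in the same way for the limit. Then $(c,1)\in V$. Also $(c',1)\in V_\nu$ implies $c'\in S(\hat u_\nu)$, since every $z_\nu^j$ vanishes at all branches at $x_\nu$. So it suffices to prove $V_\nu\to V$ in the Grassmannian.

*First we compare dimensions.* For large $\nu$, the space $\mathcal O(W_\nu)/z_\nu^k\mathcal O(W_\nu)$ has dimension $kr$. To see this, embed $\mathcal O(W_\nu)$, with finite codimension, in the holomorphic functions on the normalization of the nonconstant components. Multiplication by $z_\nu^k$ is injective on both spaces, so its cokernels have equal dimension. On the normalization this dimension is the number of zeros, which is the boundary winding number $kr$.

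The same count holds for $W$. Hence $\operatorname{codim}V_\nu\le kr$, while $\operatorname{codim}V=kr$ by $(*)$.

*Next we show that limits of vectors in $V_\nu$ lie in $V$.* For a convergent sequence of such vectors, the quotients $(g_{c'_\nu,\nu}-\lambda_\nu f_\nu)/z_\nu^k$ are uniformly bounded on $\partial W_\nu$. By the maximum principle they are uniformly bounded on $W_\nu$. A subsequence converges away from the nodes, and the limit extends holomorphically to each component of $W$. The two values at each node agree, because a holomorphic function on an annulus has the same mean on all concentric circles. So the limit belongs to $\mathcal O(W)$, as required.

Every Grassmannian limit point of the $V_\nu$ is thus a subspace of $V$ of dimension at least $\dim V$. This proves the claim.

Michael's theorem [Mi] says that a lower semicontinuous family of nonempty closed convex subsets of a Banach space, over a paracompact space, has a continuous selection. Apply it to $S$ and average over $G$, which acts on $c$ so as to preserve $c\cdot s$. For each $i$ we obtain a continuous equivariant map $c^{(i)}:\widetilde{\mathcal U}\to\mathbb C^{d+1}$ with $c^{(i)}(\hat u)\in S_i(\hat u)$.

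**Step 3: the cohomology class.** Define an equivariant map
$$\Psi:\widetilde{\mathcal U}\to\mathcal B:=\mathcal F\times(\mathbb C^{d+1}\times\mathbb C^{n-1})^m,\qquad\hat u\mapsto\Big(\phi,\ \big(c^{(i)}(\hat u),\,y_i(u(x_i))\big)_i\Big).$$

Consider the locus in $\mathcal B$ where the domain is smooth, all $y_i$ vanish, and each section $c^{(i)}\cdot\phi$ of $\phi^*\mathcal O(1)$ vanishes to order at least $k_i$ at $x_i$. Since $d\ge k_i$, these are $\kappa$ independent linear conditions on each fibre over $\mathcal F$. The closure $\mathcal Z$ of this locus is a $G$-invariant subvariety of pure complex codimension $\kappa$. It has an equivariant fundamental class
$$[\mathcal Z]\in H_G^{2\kappa}(\mathcal B,\mathcal B\setminus\mathcal Z;\mathbb Q).$$

Lemma 1, applied in $\mathbb P^d$, shows that $\operatorname{ord}_{x_i}(c^{(i)}\cdot\phi)\ge k_i$ everywhere on $\mathcal Z$. By the definition of $S_i$, it follows that $\Psi(\hat u)\in\mathcal Z$ implies $u\in Z$.

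The stabilizers in $\widetilde{\mathcal U}$ are finite, so its rational equivariant cohomology is the cohomology of the quotient. Pullback and excision now give
$$\theta=\Psi^*[\mathcal Z]\in\check H^{2\kappa}(\mathcal U,\mathcal U\setminus Z;\mathbb Q)=\check H^{2\kappa}(\mathcal M,\mathcal M\setminus Z;\mathbb Q).$$

**Step 4: evaluation.** Near $Z_0$, the space $\mathcal M_0$ is a regular complex manifold of dimension $\kappa$. Over smooth domains, $\mathcal Z$ is the transverse zero set of the section formed by the $y_i$ and the $(k_i-1)$-jets of $c^{(i)}\cdot\phi$. In the frames $e_i$ and local domain coordinates, this section pulls back to
$$u\longmapsto\Big(y_i(u(x_i)),\ j^{k_i-1}_{x_i}(F_i\circ u)\Big)_i\in\mathbb C^\kappa.$$

This map is holomorphic, and its zeros are the points of $Z_0$. They are isolated, so each has positive local degree. Let $N_P(Y,A)>0$ be the sum of these degrees. By (V),
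$$[\mathcal M_1]^{\rm vir}(\theta)=[\mathcal M_0]^{\rm vir}(\theta)=N_P(Y,A)>0.$$
Since $\theta$ is supported on $Z$, the set $Z$ meets $\mathcal M_1$. ∎

## 6. The upper bound

Return to $Y=Y_\Delta$ with the standard datum. A $P$-configuration is *minimal* if its area is $\mathfrak a_P=\mathfrak a_P(\Delta)$. Let $P^+=(k_1+1,k_2,\dots,k_m)$. Call $P$ *tight* if every minimal configuration consists of a single curve and $\mathfrak a_{P^+}>\mathfrak a_P$.

**Lemma 9.** If $P$ is tight, then the class $A$ of a minimal configuration satisfies the hypotheses of Theorem 8.

*Proof.* The set $Z_0$ is nonempty. Each of its elements gives a minimal configuration, so it has just one nonconstant component. A tree of constant components would be attached at one node and would contain at most one marked point, since the $p_i$ are distinct. This contradicts stability, so the domain is smooth.

The map is simple. Otherwise, a cover of degree $d\ge2$ could be replaced by $d$ copies of its underlying curve. That would preserve the area and would not decrease the total contact orders.

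The vector fields of the torus action generate $u^*TY$ at a general point. So all its line bundle summands have nonnegative degree, and $H^1(u^*TY)=0$.

The set $Z_0$ is compact by Lemma 1, and it is Zariski closed in the locus of smooth domains. Hence it is a projective variety. Suppose it contains a curve. Over the normalization of that curve we get a $\mathbb P^1$-bundle $\Sigma$ and a map $f:\Sigma\to Y$. The first marked point gives a section $\sigma$ with $f(\sigma)=p_1$.

The image of $f$ is a surface, because only finitely many elements of $Z_0$ have a given image. For $H$ ample, we thus have $(f^*H)^2>0$ and $f^*H\cdot\sigma=0$. The Hodge index theorem gives $\sigma^2<0$.

The order-$k_1$ term of $F_1\circ f$ along $\sigma$ is a section of $(N_\sigma^*)^{\otimes k_1}$. This bundle has positive degree, so the section has a zero. The corresponding curve satisfies $P^+$ and has area $\mathfrak a_P$, contradicting tightness. Thus $Z_0$ is finite.

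Finally, $Z_0$ is cut out by $|P|+(n-1)m$ holomorphic equations in a manifold of dimension $n-3+c_1(A)+m$. Since it is finite and nonempty,
$$n-3+c_1(A)+m\le|P|+(n-1)m.$$
Lemma 2 and (3) give the reverse inequality. ∎

**Lemma 10.** For every $P$ and every tame $J$ equal to $J_0$ near the $p_i$, there is a $J$-holomorphic $P$-configuration of area at most $\mathfrak a_P$.

*Proof.* Induct on $|P|$. Zero entries and their points are discarded as they occur; (4) still holds for the remaining points.

Suppose some minimal configuration has at least two curves. Let $l$ be the vector of contact orders of its first curve. Put $P'=\min(P,l)$, entrywise, and $P''=P-P'$. Both are nonzero, by minimality. The first curve satisfies $P'$ and the others satisfy $P''$. So $\mathfrak a_{P'}+\mathfrak a_{P''}\le\mathfrak a_P$. Take the union of the $J$-configurations that induction gives for $P'$ and $P''$.

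Otherwise, increase $k_1$ as far as possible without changing $\mathfrak a_P$. This process stops, by Lemma 3. The resulting constraint is tight, and any configuration satisfying it also satisfies $P$. Apply Lemma 9 and Theorem 8. ∎

**Proposition 11.** $\tilde{\mathfrak r}_P(Y_\Delta)\le\mathfrak a_P(\Delta)$.

*Proof.* First consider any datum $(p_i',J',D_i')$ on $Y$, with $J'$ compatible. Hamiltonian diffeomorphisms act transitively on tuples of distinct points with symplectic frames. So we may assume that $p_i'=p_i$, and that $J'=J_0$ and $TD_i'=TD_i$ at $p_i$.

There is then a germ of biholomorphism $(J',D_i')\to(J_0,D_i)$ at $p_i$ with derivative the identity. Cutting these germs off in small balls gives a diffeomorphism $\psi$ of $Y$ that is $C^1$-close to the identity. The structure $\psi_*J'$ is tame and equals $J_0$ near the $p_i$. Since $\psi$ acts trivially on homology, Lemma 10 gives a configuration of area at most $\mathfrak a_P$ for the datum $(p_i',J',D_i')$.

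Now take $X\hookrightarrow Y$ and a datum on $\hat X$. Apply the preceding conclusion to each $J_\nu$ in (N). Retain at most $|P|$ curves in each configuration, and pass to a convergent subsequence. By Lemma 1, the limit components in $\hat X$ form a $P$-configuration. Its energy is at most $\mathfrak a_P$. ∎

### Proof of Theorems A and B

Let $M$ be a toric space over $\Omega$. It contains $T^n\times\operatorname{int}\Delta$ for every Delzant $\Delta\subset\operatorname{int}\Omega$. Proposition 7 and continuity give $\tilde{\mathfrak r}_P(M)\ge\mathfrak a_P(\Omega)$.

For the reverse inequality, it suffices by Proposition 11 to embed $M$ in $Y_\Delta$ with $\Delta$ arbitrarily close to $\Omega$. This is immediate for $Y_\Omega$ and for $T^n\times\Omega$.

For $X_\Omega$, choose a polytope $Q$ with rational facet normals, close to $\Omega$ and containing it in its interior. Shift the facets of $Q$ slightly so that $Q\cap\mathbb R^n_{\ge0}$ is simple. This polytope agrees with the orthant near $\Omega$. Hence its faces with non-smooth normal cones are disjoint from $\Omega$.

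Toric resolution consists of finitely many arbitrarily small truncations of such faces. It yields a Delzant polytope $\Delta$, close to $\Omega$, that still agrees with the orthant near $\Omega$. Over a neighbourhood of $\Omega$, both $Y_\Delta$ and $\mathbb C^n$ arise from $T^*T^n$ by the same symplectic cuts. So $X_\Omega$ embeds in $Y_\Delta$.

Thus $\tilde{\mathfrak r}_P(M)=\mathfrak a_P(\Omega)$. The other assertions of Theorem B are Lemma 3, (2) and Lemma 6. Theorem A is the case $m=1$ or $n=2$. ∎

## 7. Consequences

**Corollary 12.** For a convex toric domain in any dimension,
$$\tilde{\mathfrak g}_k(X_\Omega)=\min\sum_{s=1}^rh_\Omega(\beta_s).$$
The minimum is over $\beta_1,\dots,\beta_r\in\mathbb Z^n_{\ge0}\setminus0$ with $r-1+\sum_s|\beta_s|\ge k$, not all on one coordinate axis if $r\ge2$. Here $|\beta|$ is the sum of the entries.

*Proof.* We have $h_\Omega(v)=h_\Omega(v^+)$, where $v^+$ is the entrywise positive part. Given a loop, let the $\beta_s$ be its nonzero positive parts. Since the loop sums to zero, it has at most $\sum|\beta_s|$ other vectors. If the $\beta_s$ lie on one axis, so does the loop.

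Conversely, adjoining $\sum|\beta_s|$ negative basis vectors to the $\beta_s$ gives a loop of length $\sum h_\Omega(\beta_s)$. It is flat only if the $\beta_s$ lie on one axis. So the lists not on one axis have minimum $\mathfrak u_k$. The single vectors on an axis have minimum $k\min_ah_\Omega(e_a)=kw$. ∎

**Corollary 13.** For balls, and for polydisks with areas $a_1\le\dots\le a_n$,
$$\tilde{\mathfrak g}_k(B^{2n}(1))=\Big\lceil\frac{k+1}{n+1}\Big\rceil,\qquad\tilde{\mathfrak g}_k\Big(\prod_j B^2(a_j)\Big)=\min\Big\{ka_1,\ a_2+\Big\lceil\frac{k-1}2\Big\rceil a_1\Big\}.$$
For an integer $a\ge1$, a symplectic embedding $E(1,a,\dots,a)\times\mathbb C^N\hookrightarrow B^{2n}(c)\times\mathbb C^N$ forces
$$c\ge a\Big/\Big\lceil\frac{a+1}{n+1}\Big\rceil.$$

The last bound tends to $n+1$ as $a\to\infty$. For $n=2$ this limit is the constant $3$ of Hind–Kerman [HK].

*Proof.* Expand each vector of a loop in the facet normals of its cone. This preserves length and non-flatness, and does not decrease $q$. For the simplex, the result is $d$ copies of all $n+1$ normals, with length $d$. For the box, it is $d_j$ copies of $\pm e_j$, with length $\sum d_ja_j$. The two formulas follow.

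Next, $\tilde{\mathfrak g}_k(X_\Omega\times\mathbb C^N)=\sup_S\mathfrak m_k(\Omega\times[0,S]^N)=\mathfrak m_k(\Omega)$, because loops using the new directions have length at least $S$. For $E(1,a,\dots,a)$ we have $w=1$, and every non-flat loop has length at least $a$. So $\mathfrak m_a=a$. Apply monotonicity with $k=a$. ∎

### Siegel's SFT capacities

Let $m=1$ or $n=2$, and put $k=|P|$. Let $\mathfrak r$ be a monotone function on star-shaped domains that scales like area. Consider the following axioms.

1. $\mathfrak r\ge\tilde{\mathfrak r}_P$.
2. If $X$ embeds in $Y$, and $(Y,A)$ satisfies the hypotheses of Theorem 8, so that $N_P(Y,A)>0$, then $\mathfrak r(X)\le\omega(A)$.
3. $\mathfrak r(E(1,s,\dots,s))\le k$ for all large $s$.

For $\mathfrak r=\mathfrak r_P$, the first says that a nonzero SFT count is carried by actual curves. The second is the Gromov–Witten axiom of [S1, CW], applied to an unobstructed count. The third is the normalization on thin ellipsoids. We assume these axioms and do not construct rational SFT.

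**Corollary 14.** Under these axioms, $\mathfrak r(X_\Omega)=\min\{kw,\mathfrak u_k\}$ for every convex toric domain. Axiom 3 is needed only when $kw\le\mathfrak u_k$.

*Proof.* Axiom 1 and Theorem A give the lower bound. Up to permuting coordinates, $X_\Omega\subset E(w+\varepsilon,s,\dots,s)$ for large $s$. So Axiom 3 gives $\mathfrak r(X_\Omega)\le kw$.

Suppose now that $\mathfrak u_k<kw$. Then $k\ge2$, since every loop has length at least $w$. Choose a smooth convex body close to $\Omega$ and containing it in its interior. Its support function satisfies $h(v+v')<h(v)+h(v')$ for non-parallel $v,v'$. Lemma 4 therefore gives $\mathfrak u_k<\mathfrak u_{k+1}$ for this body. By continuity, there is a Delzant $\Delta$, close to $\Omega$ and containing it in its interior, such that
$$\mathfrak m_k(\Delta)<\min\{k\,w(\Delta),\ \mathfrak u_{k+1}(\Delta)\}.\tag{5}$$

Then $P$ is tight for $\Delta$. Indeed, (5) gives $\mathfrak a_{P^+}=\mathfrak m_{k+1}>\mathfrak m_k$. By Lemma 2, a minimal configuration with at least two curves would have at least $k+2$ vectors in total. If their concatenation is not flat, the area is at least $\mathfrak u_{k+1}$. If it is flat, the area is at least $kw$, by (1). Both contradict (5).

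Finally, $X_\Omega$ embeds in $T^n\times\operatorname{int}\Delta\subset Y_\Delta$, by Traynor's construction [Tr]. One takes a product of area-preserving embeddings of discs into $S^1\times\mathbb R$ whose heights lie in $(0,\pi|z|^2+\varepsilon]$. Lemma 9 and Axiom 2 give $\mathfrak r(X_\Omega)\le\mathfrak m_k(\Delta)$. Let $\Delta\to\Omega$. ∎
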